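\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}

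\title[Isospectral commuting varieties]
{On the singularities of the generalized isospectral commuting varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every reductive Lie algebra and every $k\geq 2$, we decide whether the normalization of the generalized isospectral commuting variety of $k$-tuples has rational singularities. For $k=2$, where Ginzburg proved that it is Gorenstein, this happens exactly when all simple factors have type $A_1,\dots,A_5$ or $B_2$. For $k\geq 3$ it happens exactly when they have type $A_1,\dots,A_4$ or $B_2$. The positive part rests on a numerical criterion for the limits of Cartan subalgebras that consist of nilpotent elements. The negative part is proved by exhibiting differential forms with poles. The same forms show that the normalized commuting variety of type $E_8$ does not have rational singularities.
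\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

All varieties are complex. Throughout, $\g$ is a reductive Lie algebra with adjoint group $G$, Cartan subalgebra $\h$, corresponding maximal torus $T$ and Weyl group $W$. We write $\ell$ for the rank and $n$ for the number of positive roots.

\subsection{Main results}
For $k\geq 1$, let $\cC^{(k)}_{\mathrm x}$ be the closure of the image of
$$G/T\times\h^k\longrightarrow \g^k\times\h^k,\qquad
(gT,a_1,\dots,a_k)\longmapsto (g(a_1),\dots,g(a_k),a_1,\dots,a_k),$$
and let $\cC^{(k)}$ be its projection to $\g^k$. These are the \emph{generalized isospectral commuting variety} and the \emph{generalized commuting variety} of Charbonnel and Zaiter \cite[\S 5]{CZ1}. By \cite{Ri}, $\cC^{(2)}$ is the variety of all commuting pairs. Let $X_k$ be the normalization of $\cC^{(k)}_{\mathrm x}$. Then $X_k/W$ is the normalization of $\cC^{(k)}$.

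The variety $X_1=\g\times_{\h/W}\h$ has rational singularities \cite{He}. Ginzburg proved, as Haiman had conjectured, that $X_2$ is Gorenstein with trivial canonical sheaf \cite[Theorem 1.3.4]{Gi}. The constructions of \cite{CZ1} were made in order to show that $X_k$ is Gorenstein with rational singularities for all $\g$ and all $k$. This statement is announced there and asserted in the preprint \cite[Theorem 1.1]{CZ2}. It is false in general, and our main theorem determines exactly when each half of it holds.

\begin{theo}\label{t1}
Suppose that $\g$ is not commutative.

{\rm (i)} The variety $X_2$ has rational singularities if and only if every simple factor of $\g$ has type $A_1$, $A_2$, $A_3$, $A_4$, $A_5$ or $B_2$.

{\rm (ii)} Let $k\geq 3$. The variety $X_k$ has rational singularities if and only if every simple factor of $\g$ has type $A_1$, $A_2$, $A_3$, $A_4$ or $B_2$.

{\rm (iii)} For $k\geq 3$, the variety $X_k$ is not Gorenstein.
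\end{theo}

In the listed cases, the normalization of $\cC^{(k)}$ has rational singularities too, and so is Cohen--Macaulay. The list in (ii) is also Kashin's list of the simple Lie algebras for which a Borel subgroup has finitely many orbits on its nilradical \cite{Ka}. We do not use this coincidence.

We do not classify the cases in which $X_k/W$ has rational singularities. However, our method reaches the ordinary commuting variety in one exceptional type.

\begin{theo}\label{t2}
For $\g$ of type $E_8$, the normalization of the commuting variety $\cC^{(2)}$ does not have rational singularities.
\end{theo}

The closest earlier results are Ngo's treatment of $\cC^{(k)}$ for $\fsl_2$ \cite{Ng}, and Scala's theorem that the isospectral Hilbert scheme of $m$ points on a surface is canonical for $m\leq 5$ and not log canonical for $m\geq 9$ \cite{Sc}.

From \cite{CZ1} we take the idea of working with the tautological bundle over the closure of the set of Cartan subalgebras, a variety also studied in \cite{IM}. The facts needed about it are proved below. The criterion of Section~\ref{s3} is in the spirit of the weight criterion of Flenner and Watanabe \cite{Fl,Wa}, and its proof uses the twisting of valuations by a torus, as in \cite{Li}. Sections~\ref{s4} and~\ref{s5} apply it. In Section~\ref{s6}, commuting tuples are degenerated into a graded piece of $\g$. Tuples of this kind are the classical source of reducibility for varieties of commuting matrices \cite{Gu}.

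\subsection{Notations}

$\bullet$ The variety $X_k$ is the product of an affine space and of the varieties attached to the simple factors of $\g$. So from now on $\g$ is simple. Objects attached to a Levi subalgebra $\fl\supset\h$ are written $X_k(\fl)$, $\Gamma(\fl)$, and so on.

$\bullet$ Let $\Delta\in\C[\h]$ be the product of the positive roots. Let $\varepsilon_1,\dots,\varepsilon_\ell:\g\to\g$ be the gradients of homogeneous generators of $\C[\g]^G$, and set
$$\Phi(x):=\varepsilon_1(x)\wedge\dots\wedge\varepsilon_\ell(x)\in\textstyle\bigwedge^\ell\g .$$
The map $\Phi$ is equivariant and homogeneous of degree $n$. It vanishes exactly at the non-regular elements \cite[Theorem 9]{Ko}, and its restriction to $\h$ is $\Delta$ times a generator of $\bigwedge^\ell\h$. Let $\fj$ be the ideal generated by the coordinates of $\Phi$.

$\bullet$ Let $\omega$ be a nonzero invariant form of top degree on $G/T$. The form $\omega_k:=\omega\wedge da_1\wedge\dots\wedge da_k$ on $G/T\times\h^k$ is a rational form on $X_k$. The canonical sheaf of the normal complete intersection $X_1$ is generated by $dx/\Delta$. By Weyl's formula, this form is a constant multiple of $\varpi:=\Delta\,\omega_1$.

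$\bullet$ A \emph{divisorial valuation} is a valuation $v=r\ord_P$, where $r$ is a positive rational number and $P$ is a prime divisor on a normal birational model. For a nonzero rational form $\psi$ of top degree, set $\ld_\psi(v):=r(1+\ord_P\psi)$. For the trivial valuation, set $\ld_\psi(v):=0$. If $\psi$ generates the canonical sheaf, this is the log discrepancy. The terms canonical, klt and log canonical have their usual meanings \cite{KM}.

$\bullet$ We use the following standard results.
\begin{itemize}
\item[(R1)] On a variety with rational singularities, every regular form of top degree on the smooth locus extends to a desingularization. Hence its pullback by a dominant morphism from a smooth variety is regular. Canonical singularities are rational \cite[\S\S 5.1, 5.2]{KM}.
\item[(R2)] The quotient by a reductive group of an affine variety with rational singularities has rational singularities \cite{Bo}.
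\item[(R3)] Let $(Y,\Theta)$ be a klt pair, with $Y$ projective and birational over an affine variety. If $L$ is a Cartier divisor and $L-K_Y-\Theta$ is relatively nef, then $H^i(Y,\cO(L))=0$ for $i>0$ \cite[Theorem 1-2-5]{KMM}.
\item[(R4)] On smooth varieties, log canonical thresholds are lower semicontinuous in families. Moreover, if $H$ is a smooth divisor and $(H,\Theta|_H)$ is log canonical, then $H+\Theta$ is log canonical near $H$. The same holds with ideals in place of the effective divisor $\Theta$ \cite[\S\S 7, 8]{Kol}, \cite[\S 9.5]{La}.
\end{itemize}

\section{Main varieties}\label{s2}

\subsection{}
Let $\Gamma$ be the closure of $G.\h$ in the Grassmannian of $\ell$-planes of $\g$. By continuity, each $\fa$ in $\Gamma$ is a commutative subalgebra, and $\varepsilon_i(x)\in\fa$ for all $x\in\fa$. Let $Z$ be the normalization of $\Gamma$ in the field $\C(G/T)$. It contains $G/T$ as an open subset. Let $E\subset Z\times\g$ be the tautological bundle and $E^{(k)}$ the total space of $E^{\oplus k}$.

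Let $\wt Z\to Z$ be a projective $G$-equivariant desingularization, an isomorphism over $G/T$, such that $\partial:=\wt Z\setminus (G/T)$ is a divisor with simple normal crossings. Let $\wt E$ and $\wt E^{(k)}$ be the pullbacks to $\wt Z$. A divisor and its pullbacks are denoted by the same letter.

\begin{lemma}\label{l21}
{\rm (i)} The map $(gT,g(a))\mapsto a$ extends to a morphism $\chi:E\to\h$ which is linear on the fibers. It defines projective birational morphisms $E^{(k)}\to X_k$. The divisor $D$ of $\det\chi$ on $Z$ does not meet $G/T$, and $\cO(D)=\det E^*$ is ample.

{\rm (ii)} The map $\Phi$ defines a section of $\det E$ over $E$. If $F$ is its divisor, then $\fj\,\cO_E=\cO(-F)$ and $\dv\Delta=D+F$. The open set $E\setminus F$ is isomorphic to the inverse image $X_1^{\rm reg}$ in $X_1$ of the set of regular elements.

{\rm (iii)} Set $A:=\dv\omega+2D$ on $\wt Z$. Then
$$\dv\omega_k=A+(k-2)D\ \text{ on }\wt E^{(k)},\qquad \dv\varpi=A+F\ \text{ on }\wt E .$$
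The divisor $A$ is zero over the set of those $\fa\in\Gamma$ which contain a regular element.
\end{lemma}

\begin{proof}
(i) The coordinates of $a$ are rational functions on the normal variety $E$ and are integral over $\C[\g]$. So they are regular. The other assertions follow, since $Z$ is finite over $\Gamma$.

(ii) The vector $\Phi(x)$ lies in $\bigwedge^\ell\fa$ for $x\in\fa$, and $\det\chi$ sends it to $\Phi(\chi(x))$. This gives the two formulas. A regular element $x$ lies in only one element of $\Gamma$, its centralizer. So $E\setminus F\to X_1^{\rm reg}$ is finite and birational, and hence an isomorphism.

(iii) Each factor $da_i$ is $\det\chi$ times a volume form along the fibers. This gives the first formula, and the second follows by (ii). The last assertion holds because $\varpi$ has neither zeros nor poles on $X_1^{\rm reg}$.
\end{proof}

Let $c$ be a rational number with $0<c\leq 1$. For a divisorial valuation $v$ having a center on $X_1$, set
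$$b_c(v):=\ld_\varpi(v)-c\,v(\fj)-(1-c)\,v(\Delta).$$
By Lemma~\ref{l21}, $b_c(v)$ is the log discrepancy of $v$ with respect to $(\wt E,(1-c)D-A)$. So the following two conditions are equivalent:
\begin{itemize}
\item $b_c(v)>0$ for all $v$, that is, the pair $(X_1,\fj^c\Delta^{1-c})$ is klt;
\item all coefficients of $(1-c)D-A$ on $\wt Z$ are smaller than $1$.
\end{itemize}
We call this \emph{Condition} $(K_c)$. It does not depend on $\wt Z$, and it implies $(K_1)$. It holds for a reductive algebra if it holds for the simple factors.

\subsection{}
Let $s\in\h$ and $\fl:=\g^s$. Let $\fl^\circ$ be the set of $x\in\fl$ such that $\ad x$ is invertible on $\g/\fl$. Let $X_k(\fl)^\circ$ be the open subset of $X_k(\fl)$ where the first component is in $\fl^\circ$.

\begin{lemma}\label{l22}
{\rm (i)} An element of $\Gamma$ which meets $\fl^\circ$ belongs to $\Gamma(\fl)$.

{\rm (ii)} The natural morphism $G\times X_k(\fl)^\circ\to X_k$ is smooth. For $k=1$, its image contains all points of $X_1$ of the form $(x,s)$, and it pulls back the ideals $\fj$ and $(\Delta)$ to the corresponding ideals for $\fl$.
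\end{lemma}

\begin{proof}
The action map $G\times\fl^\circ\to\g$ is smooth, so base change along it preserves the density of the part over the regular semisimple elements. Applied to the tautological bundle over $\Gamma$, this gives (i).

The map $\h/W(\fl)\to\h/W$ is \'etale on the image of $\fl^\circ$. Hence $X_1(\fl)^\circ$ is open in $\fl^\circ\times_\g X_1$, and on $\fl^\circ$ the maps $\Phi$ of $\g$ and of $\fl$ differ by a unit. A point $(x,s)$ of $X_1$ is conjugate to one for which $s$ is the semisimple part of $x$. This proves (ii) for $k=1$. For any $k$, both $G\times X_k(\fl)^\circ$ and the base change of $X_k$ along $G\times X_1(\fl)^\circ\to X_1$ are the normalization of the closure of the same regular semisimple locus. So they coincide.
\end{proof}

\begin{coro}\label{c23}
{\rm (i)} The form $\omega_2$ generates the canonical sheaf of $X_2$. The variety $X_2$ has rational singularities if and only if $(K_1)$ holds.

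{\rm (ii)} For $k\geq 3$, the variety $X_k$ is not Gorenstein.
\end{coro}

\begin{proof}
(i) By Ginzburg's theorem, the canonical sheaf of $X_2$ has a generator. The pairs $(a_1,a_2)$ which are not killed by a common root form an open subset of $\h^2$ whose complement has codimension $2$. Its product with $G/T$ is an open subset of $X_2$ whose units are constant. So the generator is a constant multiple of $\omega_2$. By (R1) and Lemma~\ref{l21},(iii), $X_2$ has rational singularities if and only if $A\geq 0$. This is $(K_1)$.

(ii) For $\fsl_2$, we have $Z=\mathbb P^1\times\mathbb P^1$ and $E=\cO(-1,-1)$. So $X_k$ is the cone over the Segre variety $\mathbb P^1\times\mathbb P^1\times\mathbb P^{k-1}$, which is not Gorenstein for $k\geq3$. The general case follows from Lemma~\ref{l22},(ii), with $\fl$ of semisimple rank one.
\end{proof}

\section{On Condition $(K_c)$}\label{s3}

\subsection{}
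Let a torus $\TT$ act on an irreducible affine variety $Y$. A function $f$ has weight $\nu$ if $f(t.y)=\nu(t)f(y)$, and likewise for forms. Let $v$ be an invariant divisorial valuation. For a real cocharacter $\eta$ of $\TT$, the formula
$$v_\eta\Big(\sum_\nu f_\nu\Big):=\min_\nu\big(v(f_\nu)+\langle\nu,\eta\rangle\big),$$
where $f_\nu$ has weight $\nu$, defines an invariant valuation, and $v_0=v$. The next lemma is well known; compare \cite{Li}.

\begin{lemma}\label{l31}
If $\eta$ is rational, then $v_\eta$ is divisorial or trivial. For a form $\psi$ of top degree and of weight $\nu$, we have $\ld_\psi(v_\eta)=\ld_\psi(v)+\langle\nu,\eta\rangle$.
\end{lemma}

\begin{proof}
We may suppose that the action is faithful. Then $Y$ is equivariantly birational to $Y_0\times\TT$, with trivial action on $Y_0$. The valuations $v_\eta$ all have the same restriction $v'$ to $\C(Y_0)$, and $v'$ is trivial or divisorial. They are monomial in the characters of $\TT$ and in a local equation of the divisor of $v'$. Write $\psi=\nu\cdot\psi_0\wedge\psi_\TT$, with $\psi_0$ a form on $Y_0$ and $\psi_\TT$ an invariant form on $\TT$. The formula for monomial valuations gives $\ld_\psi(v_\eta)=\ld_{\psi_0}(v')+v_\eta(\nu)$.
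\end{proof}

\subsection{}
Let $e\neq0$ be nilpotent, and let $(e,h,e^-)$ be an $\fsl_2$-triple. Let $T_e$ be a maximal torus of the centralizer of this triple. Set
$$\Gamma_e:=\{\fa\in\Gamma\mid e\in\fa\subset\overline{G.e}\},\qquad \delta(e):=\tfrac12\dim G.e-\ell .$$
The torus $\TT:=T_e\times\C^*$ acts on $\g$ by $(z,t).x=t^2\,z\,t^{-h}(x)$. It fixes $e$ and stabilizes $\Gamma_e$.

An \emph{admissible grading} is an element $\xi=h/2+\zeta$, where $\zeta$ is a rational cocharacter of $T_e$. The eigenvalues of $\ad\xi$ are called degrees, so that $e$ has degree $1$. For a fixed point $\fa$ of $\TT$ in $\Gamma_e$, let $\tau_\xi(\fa)$ be the trace of $\ad\xi$ on $\fa$.

\begin{prop}\label{p32}
Suppose that $(K_c)$ holds for all proper Levi subalgebras of $\g$. Suppose also that for every nilpotent $e\neq0$ and every irreducible closed $\TT$-stable subset $C$ of $\Gamma_e$, there is an admissible grading $\xi$ such that
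\begin{equation}\label{crit}
c\,\tau_\xi(\fa)>\delta(e)\qquad\text{for all }\fa\in C^{\TT}.
\end{equation}
Then $(K_c)$ holds for $\g$.
\end{prop}

\begin{proof}
Call a component of $\partial$ \emph{bad} if its coefficient in $(1-c)D-A$ is at least $1$. Let $\Sigma$ be the image in $\Gamma$ of the union of the bad components, and suppose that $\Sigma$ is not empty.

\emph{Step 1: reduction to a slice.} By Lemma~\ref{l22},(ii), the pair $(X_1,\fj^c\Delta^{1-c})$ is klt away from the nilpotent cone. So every $\fa\in\Sigma$ consists of nilpotent elements. Among all elements of all these algebras, choose $e$ with $\dim G.e$ maximal. If $\fa\in\Sigma$ contains $e$, then a general element of $\fa$ is conjugate to $e$, so that $\fa\in\Gamma_e$.

Let $S:=e+\g^{e^-}$ be the Slodowy slice and $Y:=S\times_\g X_1$. Recall from \cite{Sl} that $G\times S\to\g$ is smooth, that $\C^*$ contracts $S$ to $e$, and that the orbits of the other points of $S$ have larger dimension than $G.e$. Hence $Y$ is normal and irreducible, and $\wt E_S:=S\times_\g\wt E$ is a desingularization of $Y$ on which $\partial$ has normal crossings. The torus $\TT$ acts on both, as $t^2$ on $\h$.

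The form $\psi:=dx_S/\Delta$, with $dx_S$ a constant volume form on $S$, generates the canonical sheaf of $Y$. For a valuation $v$ with a center on $Y$, define $b_c(v)$ using $\psi$ in place of $\varpi$. By smooth base change, this is the log discrepancy with respect to $(\wt E_S,(1-c)D-A)$. So if $v$ is divisorial and $b_c(v)\leq0$, its center on $\wt E_S$ lies over a bad component. By the choice of $e$, we deduce:
\begin{itemize}
\item[$(*)$] the center of such a $v$ on $Y$ is the point $(e,0)$, and its center on $\Gamma$ is contained in $\Gamma_e$.
\end{itemize}
Moreover, some prime divisor of $\wt E_S$ lies over a bad component. It defines an invariant valuation $v$ with $b_c(v)\leq0$, which we fix.

\emph{Step 2: weights.} An admissible grading $\xi$ gives the rational cocharacter $\eta(\xi):t\mapsto t\cdot t^{-\xi}$ of $\TT$. The trace of $\ad(h/2)$ on $\g^{e^-}$ is $-\frac12\dim G.e$. The trace of $\ad\zeta$ on $\g^{e^-}$ is $0$, since $\zeta$ preserves the symplectic form of $\g/\g^{e^-}$. So the weight of $\psi$ for $\eta(\xi)$ is
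$$\dim\g^{e^-}+\tfrac12\dim G.e-n=n-\delta(e).$$
The weight of $\Delta$ is $n$. Take the coordinates $\Phi_i$ of $\Phi|_S$ in a basis of weight vectors of $\bigwedge^\ell\g$. If the $i$-th vector has degree $\tau_i$, then $\Phi_i$ has weight $n-\tau_i$.

\emph{Step 3: descent.} Let $P$ be the set of $\eta$ such that $v_\eta\geq0$ on $\C[Y]$. It is a rational polyhedron, defined by one inequality for each weight coordinate on $\g^{e^-}\times\h$. By Lemma~\ref{l31}, $b(\eta):=b_c(v_\eta)$ extends to a convex piecewise affine function of $\eta$ with rational coefficients.

Let $\eta\in P$ be rational, with $v_\eta$ nontrivial and $b(\eta)\leq0$. By $(*)$, $\eta$ is interior to $P$, and the center $C$ of $v_\eta$ on $\Gamma$ is an irreducible closed $\TT$-stable subset of $\Gamma_e$. Choose $\xi$ as in \eqref{crit}.

The $\Phi_i$ with minimal value under $v_\eta$ correspond to the Pl\"ucker coordinates which do not vanish identically on $C$. Let $\tau$ be the smallest of their degrees. For a general $\fa\in C$, the limit $\lim_{t\to0}t^{\xi}(\fa)$ has a Pl\"ucker vector of degree $\tau$. So does any fixed point in the closure of the $\TT$-orbit of this limit. Hence $c\tau>\delta(e)$. For small $s>0$, the point $\eta-s\eta(\xi)$ is in $P$, and Step 2 gives
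\begin{align*}
b(\eta-s\eta(\xi))&=b(\eta)-s\big(n-\delta(e)-c(n-\tau)-(1-c)n\big)\\
&=b(\eta)-s\,(c\tau-\delta(e))<b(\eta).
\end{align*}

Applying this to $\eta=0$, we find a rational $\kappa<0$ such that the rational polyhedron $P':=\{\eta\in P\mid b(\eta)\leq\kappa\}$ is not empty. The affine function $\eta\mapsto v_\eta(\Delta)$ is nonnegative on $P'$, so it attains its minimum at a rational point $\eta$. The valuation $v_\eta$ is nontrivial because $b(\eta)<0$. Then $\eta-s\eta(\xi)$ is again in $P'$, and it lowers the value of $\Delta$ by $sn$. This is a contradiction.
\end{proof}

\section{On the algebras of small rank}\label{s4}

An element $\fa$ of $\Gamma_e$ centralizes $e$ and is tangent to $G.e$ at $e$. So it is contained in $\fu^e:=\g^e\cap[\g,e]$, the part of $\g^e$ of positive degree for $h/2$.

Suppose $\g=\fsl(V)$. By continuity, $\C\oplus\fa$ is closed under matrix multiplication for all $\fa\in\Gamma$. So an element $\fa$ of $\Gamma_e$ is a commutative associative algebra containing the powers of $e$. If $e^r=0$, then $\fa^r=0$ by polarization. The maps from a Jordan block of size $i$ to one of size $j$ which commute with $e$ have a basis with degrees $\frac12|i-j|+p$ for $h/2$, where $0\leq p<\min(i,j)$. Passing to another admissible grading amounts to shifting each block.

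\subsection{}
\begin{prop}\label{p41}
{\rm (i)} Condition $(K_{3/4})$ holds for $\fsl_m$ with $m\leq5$.

{\rm (ii)} Condition $(K_1)$ holds for $\fsl_6$ and in type $B_2$.
\end{prop}

\begin{proof}
By Proposition~\ref{p32} and induction on the rank, it suffices to check \eqref{crit}. We write $\tau$ for $\tau_\xi(\fa)$, and we take $\xi=h/2$ unless another choice is stated.

In type $B_2$, $\delta(e)$ is $0$, $1$ or $2$. We always have $\tau>1$. If $\delta(e)=2$, then $e$ is regular, $\fa=\g^e$ and $\tau=4$.

Let $\g=\fsl_m$, and suppose first that $e$ has type $(r+1,1,\dots,1)$. Then $\fu^e$ is spanned by $e,\dots,e^r$ and by vectors of degree $r/2$. So
$$\tau=\frac{rm}2,\qquad \delta(e)=(r-1)\Big(m-1-\frac r2\Big).$$
For $1\leq r<m$, this gives $\frac34\tau>\delta(e)$ when $m\leq5$, and $\tau>\delta(e)$ when $m=6$.

For the other partitions we prove the following bounds, which imply \eqref{crit}.
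$$\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|cc|ccccc}
e&(2,2)&(2,2,1)&(3,2)&(2,2,1,1)&(2,2,2)&(3,2,1)&(3,3)&(4,2)\\ \hline
\delta(e)&1&2&4&3&4&6&7&8\\
\tau\geq&3&4&11/2&7/2&5&37/6&8&9
\end{array}$$

\emph{Case $e^2=0$.} Let $V=V_-\oplus V_0\oplus V_+$ be the eigenspace decomposition for $h$. An element of $\fu^e$ has three components
$$\alpha:V_-\to V_0,\qquad\beta:V_0\to V_+,\qquad\gamma:V_-\to V_+ .$$
Since $\fa^2=0$, we have $\beta\alpha'=0$ for any two elements of $\fa$. If $\beta$ vanishes on all members of $C$, give $V_0$ the degree of $V_+$. If $\alpha$ does, give $V_0$ the degree of $V_-$. In both cases $\fa$ has pure degree $1$, and $\tau=\ell$. As $C$ is irreducible, one of these cases occurs whenever $\dim V_0\leq1$.

It remains to treat $(2,2,1,1)$ when neither occurs. For a general member of $C$, and hence for every member, the images of the maps $\alpha$ lie in a line $L$, and the maps $\beta$ kill a line $L'$. A fixed point $\fa$ is the direct sum of its three components $\fa_\alpha$, $\fa_\beta$, $\fa_\gamma$, and $\tau=5-\frac12(\dim\fa_\alpha+\dim\fa_\beta)$. So $\tau\geq7/2$ unless $\fa_\alpha=\Hom(V_-,L)$ and $\fa_\beta=\Hom(V_0/L',V_+)$. In that case we could choose $\alpha$ and $\beta$ with $\alpha e^{-1}\beta\neq0$, where $e^{-1}:V_+\to V_-$. Then $e+\alpha+\beta$ would have rank $3$, which is impossible in $\overline{G.e}$.

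\emph{Cases $(3,3)$ and $(4,2)$.} Let $\fa_i$ be the part of $\fa$ of degree $i$. For $(3,3)$, we have $\fa=\fa_1\oplus\fa_2$, and multiplication by $e$ embeds $\fa_1$ in $\fa_2$. So $\dim\fa_2\geq3$ and $\tau\geq8$. For $(4,2)$, we have $\fa=\fa_1\oplus\fa_2\oplus\C e^3$, and the kernel of $e:\fa_1\to\fa_2$ has dimension at most $1$. So $\dim\fa_2\geq2$ and $\tau\geq9$.

\emph{Cases $(3,2)$ and $(3,2,1)$.} Let $f_{ij}$ be the natural surjection or injection from the block of size $i$ to the block of size $j$. Let $e_2$ be the part of $e$ on the block of size $2$. The space $\fu^e$ has a basis made of $e$, $e^2$ and the vectors in the table below; those with an index $1$ are omitted for $(3,2)$. The table gives their degrees for $h/2$ and for two other admissible gradings.
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccc|cccc}
&f_{32}&f_{23}&ef_{32}&ef_{23}&e_2&f_{21}&f_{12}&f_{31}&f_{13}\\ \hline
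h/2&1/2&1/2&3/2&3/2&1&1/2&1/2&1&1\\
\xi'&1&0&2&1&1&1/4&3/4&5/4&3/4\\
\xi''&1/2&1/2&3/2&3/2&1&5/6&1/6&4/3&2/3
\end{array}$$
A fixed point of $\TT$ in $\Gamma_e$ is spanned by $e$, $e^2$ and $\ell-2$ of these vectors. The pairs $(f_{21},f_{12})$, $(f_{21},f_{13})$ and $(f_{31},f_{13})$ do not commute.

Let $p_{ij}$ be the coordinate along $f_{ij}$. For $x\in\fa\in\Gamma_e$, we have $0=ex^2=p_{32}(x)p_{23}(x)e^2$. So one of $p_{32}$, $p_{23}$ vanishes on all members of $C$. Transposition exchanges $f_{ij}$ and $f_{ji}$, so we may suppose that $p_{23}$ vanishes.

Suppose that $p_{32}$ does not vanish on a general member of $C$. Multiplying by $e$ shows that this member contains $ef_{32}$, and then so does every member. Use $\xi'$. The vectors $e$, $e^2$, $ef_{32}$ contribute $5$ to $\tau$. For $(3,2)$, the last vector contributes $1$. For $(3,2,1)$, the last two vectors commute and differ from $f_{23}$, so they contribute at least $5/4$.

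Suppose now that $p_{32}$ also vanishes on all members. For $(3,2)$, the grading $h/2$ gives $\tau\geq3+1+\frac32$. For $(3,2,1)$ and $x\in\fa$, the matrix $(e+tx)^2$ has rank at most $1$. Its minor from the generators of the two larger blocks to their socles is $p_{21}(x)p_{12}(x)t^2+O(t^3)$. So, after a transposition, $p_{12}$ vanishes on all members of $C$. Use $\xi''$. If $f_{13}\in\fa$, then $\tau\geq3+\frac23+1+\frac32=\frac{37}6$. Otherwise $\tau\geq3+\frac56+1+\frac43=\frac{37}6$.
\end{proof}

\subsection{}
\begin{prop}\label{p42}
Suppose that $\g$ has type $A_1,\dots,A_4$ or $B_2$.

{\rm (i)} The set $\Gamma'$ of elements of $\Gamma$ containing no regular element has codimension at least $2$.

{\rm (ii)} We have $K_Z=-2D$, and $Z$ has canonical singularities.
\end{prop}

\begin{proof}
(i) We argue by induction on the rank; $\Gamma'$ is empty for $\fsl_2$. Let $\fa\in\Gamma'$ contain an element which is not nilpotent. By Lemma~\ref{l22},(i), we may suppose that $\fa\in\Gamma(\fl)$ for a proper Levi subalgebra $\fl$. Then $\fa$ contains the center of $\fl$. The sum of a regular element of $\fl$ and a general central element is regular in $\g$, so $\fa\in\Gamma'(\fl)$. By induction, the conjugates of such algebras form a set of dimension at most $2n-2$.

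The other elements of $\Gamma'$ lie in the sets $G.\Gamma_e$ with $e$ not regular. Since $\fa\cap G.e$ is open in $\fa$ for $\fa\in\Gamma_e$,
$$\dim G.\Gamma_e\leq\dim G.e-\ell+\dim\Gamma_e\leq\dim G.e-\ell+(\ell-r)(u-\ell).$$
Here $r$ is the dimension of the span of the $\varepsilon_i(e)$, and $u=\dim\fu^e$. For $(2,2,1)$ we may take $u=6$, since $\alpha$ or $\beta$ vanishes on $\fa$. In type $A$, the values are as follows.
$$\begin{array}{c|c|ccc|ccccc}
e&(2,1)&(2,1^2)&(2,2)&(3,1)&(2,1^3)&(2,2,1)&(3,1^2)&(3,2)&(4,1)\\ \hline
\dim G.e&4&6&8&10&8&12&14&16&18\\
r&1&1&1&2&1&1&2&2&3\\
u&3&5&4&4&7&6&6&7&5\\ \hline
\text{bound}&3&7&7&8&13&14&14&18&15\\
2n-2&4&10&10&10&18&18&18&18&18
\end{array}$$
In type $B_2$, the two orbits have dimensions $4$ and $6$, with $r\geq1$ and $u=3$. The bounds are $3$ and $5$, while $2n-2=6$.

(ii) By (i) and Lemma~\ref{l21},(iii), $\dv\omega=-2D$ on $Z$. So $A$ is the discrepancy divisor of $\wt Z\to Z$. It is effective by $(K_1)$.
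\end{proof}

\section{On the cohomology of the tautological bundle}\label{s5}

In this section, $\g$ has type $A_1,\dots,A_4$ or $B_2$. By Proposition~\ref{p42}, $E^{(k)}$ has canonical singularities, and its canonical divisor is $(k-2)D$.

\subsection{}
Suppose $\g=\fsl_5$. The formula $\mu(x,y):=xy-\frac15\tr(xy)$ defines a section of $S^2E^*\otimes E$ which has no zero on $G/T$. Choose $\wt Z$ so that the ideal of the coefficients of $\mu$ becomes invertible, equal to $\cO(-M)$.

Let $x,y,z$ be the tautological sections of $E$ on $E^{(3)}$, and let $u$ run over their linear combinations with constant coefficients. Then
$$x\wedge y\wedge z\wedge\mu(u,u)\qquad\text{and}\qquad\Phi(u)$$
span two linear systems of sections of $\det E=\cO(-D)$. Let $\fp$ and $\fq$ be their base ideals. On $\wt E^{(3)}$, write $\fp=\cO(-M)\,\fp'$.

\begin{lemma}\label{l51}
{\rm (i)} We have $4M\leq D$.

{\rm (ii)} The pair $(\wt E^{(3)},\cO(-\partial)\,\fp')$ is log canonical.

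{\rm (iii)} There is an effective $\Q$-divisor $\Theta\sim_\Q-D$ such that $(E^{(3)},\Theta)$ is klt.
\end{lemma}

\begin{proof}
(i) Let $r$ and $s$ be the orders of $\mu$ and $\chi$ along a component of $\partial$. Choose a local section $w$ of $\wt E$ such that $\chi(w)$ has order $s$. We have
$$\chi(\mu(w,w))=\chi(w)^2-\tfrac15\tr\chi(w)^2 .$$
A nonzero traceless diagonal matrix of odd size cannot have a scalar square. So the right side has order exactly $2s$, while the left side has order at least $r+s$. Hence $r\leq s$. The order of $\det\chi$ is at least $4s$.

(ii) On the fiber over a point of $\wt Z$, the ideal $\fp'$ is generated by the $x\wedge y\wedge z\wedge\mu_0(u,u)$, where $\mu_0$ is a nonzero symmetric bilinear map on $\C^4$. It satisfies $\tr\mu_0(w,\cdot)=0$ for all $w$, since $\mu$ does on $\h$. If $\mu_0(w,w)=\theta(w)w$ for a linear form $\theta$, this trace is $\frac52\theta(w)$, so $\mu_0=0$. Hence there is a basis $w_1,\dots,w_4$ with $\mu_0(w_1,w_1)=w_4$.

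Rescale this basis by $t^2,t^3,t^3,t^4$ and let $t$ tend to $0$. Then $\mu_0$ degenerates to the map $(x,y)\mapsto x_1y_1w_4$, whose ideal is
$$(x_1,y_1,z_1)^2\cdot\det\,(x_i,y_i,z_i)_{1\leq i\leq3}.$$
Blow up the subspace $x_1=y_1=z_1=0$. The exceptional divisor has discrepancy $2$, and the ideal has order $3$ along it. In each standard chart, the strict transform of the determinant is a quadric of rank $4$ in coordinates which do not involve the equation of the exceptional divisor. So this ideal is log canonical.

By semicontinuity and homogeneity, the restriction of $\fp'$ to each fiber is log canonical. Choose local coordinates on $\wt Z$ which include equations of the components of $\partial$. Applying (R4) to the coordinate hyperplanes one after another gives (ii).

(iii) Let $v$ be a divisorial valuation with a center on $E^{(3)}$, and let $\ld(v)$ be its log discrepancy for $E^{(3)}$. By (ii),
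$$\ld(v)-v(\fp)\geq v(\partial+A-M).$$
By (i) and $(K_{3/4})$, every component of $\partial$ has a positive coefficient in $\partial+A-M$. So $\ld(v)\geq v(\fp)$, with strict inequality if the center of $v$ lies over $\partial$.

Otherwise, the center of $v$ meets $G/T\times\h^3$. There, $v(\fq)=\sum_{\alpha>0}v(I_\alpha)$, where $I_\alpha:=(\alpha(a_1),\alpha(a_2),\alpha(a_3))$. If $R$ is a set of four linearly independent positive roots, the generators of the $I_\alpha$, $\alpha\in R$, are coordinates on $\h^3$. So $\ld(v)\geq3\sum_{\alpha\in R}v(I_\alpha)$. Each of the ten positive roots lies in two fifths of the sets $R$. Averaging gives $\ld(v)\geq\frac65v(\fq)$, and so $\ld(v)>v(\fq)$.

Only finitely many divisors have to be tested on a log resolution. Hence $(E^{(3)},\fp^{1-\epsilon}\fq^\epsilon)$ is klt for small rational $\epsilon>0$. Take for $\Theta$ the corresponding combination of averages of general members of the two linear systems.
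\end{proof}

\subsection{}
We return to the five types of this section.

\begin{theo}\label{t52}
{\rm (i)} For every partition $\pi$ and every $i>0$, we have $H^i(Z,S_\pi E^*)=0$, where $S_\pi$ is the Schur functor.

{\rm (ii)} The variety $X_k$ has rational singularities for every $k$.
\end{theo}

\begin{proof}
(i) If $\ell\leq3$, set $r:=2$ and $\Theta:=0$. If $\ell=4$, set $r:=3$ and take $\Theta$ from Lemma~\ref{l51}. In both cases $(E^{(r)},\Theta)$ is klt and $K_{E^{(r)}}+\Theta\sim_\Q0$. By (R3), applied to $E^{(r)}\to X_r$,
$$H^i\big(Z,S(E^*\otimes\C^r)\otimes(\det E^*)^{j}\big)=H^i(E^{(r)},\cO(jD))=0\qquad(i>0,\ j\geq0).$$
Since $r\geq\ell-1$, every nonzero $S_\pi E^*$ has the form $S_{\pi'}E^*\otimes(\det E^*)^j$, where $\pi'$ has at most $r$ parts and $j\geq0$. By Cauchy's formula, it is a direct summand of one of these sheaves.

(ii) By (i), $H^i(E^{(k)},\cO)=0$ for $i>0$. The variety $E^{(k)}$ has rational singularities, and it is projective and birational over the normal affine variety $X_k$. The assertion follows from the Leray spectral sequence.
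\end{proof}

This proves the sufficiency in Theorem~\ref{t1},(ii). The sufficiency in Theorem~\ref{t1},(i) is Proposition~\ref{p41} combined with Corollary~\ref{c23},(i).

\section{On differential forms with poles}\label{s6}

\subsection{}
Let $\lambda$ be a cocharacter of $T$ whose grading has the form $\g=\bigoplus_{|j|\leq2}\g_j$. Let $U$ be the subgroup of $G$ with Lie algebra $\g_1\oplus\g_2$. Let $\C^*$ act on $Y:=G/T\times\h^k$ by
$$\sigma(t)(gT,a_1,\dots,a_k):=(\lambda(t)gT,ta_1,\dots,ta_k).$$
Let $N$ be the closed subset of $Y$ where the components of all the $g(a_i)$ on $\g_{-2}$ vanish. It contains $\{T\}\times\h^k$, and it is stable under $U$ and $\sigma$.

\begin{lemma}\label{l61}
Let $\varphi$ be a regular function on $Y$, of weight $w$ for $\sigma$, which is nonzero at some point of $N$ with $a_1\neq0$. Suppose that
$$w+k\ell+(k-2)\dim\g_2\leq\dim\g_1 .$$
Then there is a dominant morphism $\Psi$ from a smooth variety to $X_k$ such that $\Psi^*(\varphi\,\omega_k)$ is not regular.
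\end{lemma}

\begin{proof}
Let $N_0$ be an irreducible component of $N$ through the given point. It is stable under $U$ and $\sigma$, and its codimension $q$ is at most $k\dim\g_2$. Choose a smooth point $p$ of $N_0$ where $\varphi\neq0$ and $a_1\neq0$. On a neighborhood $Y'$ of $p$, choose \'etale coordinates such that the first $q$ of them, $s_1,\dots,s_q$, generate the ideal of $N_0$. The variety
$$M:=\{(t,y,s')\in\C\times Y'\times\C^q\mid s_i(y)=ts'_i\text{ for all }i\}$$
is smooth and irreducible. For $t\neq0$, set $\Psi(u,t,y,s'):=u.\sigma(t)y$.

The map $\sigma(t)$ multiplies the component of $g(a_i)$ on $\g_j$ by $t^{1+j}$, and the components on $\g_{-2}$ are divisible by $t$ on $M$. So $\Psi$ extends to a dominant morphism $U\times M\to\cC^{(k)}_{\mathrm x}$. It lifts to $X_k$.

Let $\theta$ be the vector field generating $\sigma$. Take a homogeneous basis of $\g_1\oplus\g_2$. Its vector fields are linearly independent at $p$, because a Cartan subalgebra contains no nonzero nilpotent element. They do not move $a_1$, whereas $\theta$ does. So these vectors and $\theta$ can be completed to a basis of $T_pN_0$.

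Now evaluate $\Psi^*(\varphi\,\omega_k)$ at $(1,t,p,0)$ on the following tangent vectors. We give their images under $d\sigma(t)^{-1}\circ d\Psi$.
\begin{itemize}
\item A basis vector of $\g_j$ goes to $t^{-j}$ times its vector field at $p$.
\item The vector $\partial/\partial t$ goes to $t^{-1}\theta$.
\item The vector $\partial/\partial s'_i$ goes to $t\,\partial/\partial s_i$.
\item The remaining vectors of the basis of $T_pN_0$ go to themselves.
\end{itemize}
Since $\varphi\,\omega_k$ has weight $w+k\ell$, the value is a nonzero constant times $t^\kappa$, with
$$\kappa=w+k\ell-\dim\g_1-2\dim\g_2-1+q\leq-1 .\qedhere$$
\end{proof}

\subsection{}
\begin{prop}\label{p62}
{\rm (i)} If $\g$ does not have type $A_1,\dots,A_5$ or $B_2$, then $X_2$ does not have rational singularities.

{\rm (ii)} If $\g=\fsl_6$, then $X_3$ does not have rational singularities.

{\rm (iii)} If $\g$ has type $E_8$, then $X_2/W$ does not have rational singularities.
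\end{prop}

\begin{proof}
(i) Apply Lemma~\ref{l61} with $\varphi=1$. By Corollary~\ref{c23},(i) and (R1), it suffices to find $\lambda$ with $\dim\g_1\geq2\ell$.

In types $A_\ell$ and $C_\ell$, there are gradings with $\g_2=0$ and with $\dim\g_1$ equal to $\lfloor(\ell+1)^2/4\rfloor$ and $\ell(\ell+1)/2$ respectively. They settle $A_\ell$ for $\ell\geq6$ and $C_\ell$ for $\ell\geq3$.

The coroot of the highest root gives $\dim\g_1=2h^\vee-4$, where $h^\vee$ is the dual Coxeter number. The inequality $h^\vee\geq\ell+2$ holds for $B_\ell$ with $\ell\geq3$, for $D_\ell$ with $\ell\geq4$, and for the five exceptional types.

(ii) Represent a point of $G/T$ by an invertible $6\times6$ matrix $g$, whose columns are defined up to scalars. Let $Q(g)$ be the determinant of the matrix whose $i$-th column consists of the six quadratic monomials in $g_{1i},g_{2i},g_{3i}$. Its vanishing is the classical condition for six points of the plane to lie on a conic. Then
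$$\varphi:=Q(g)/(\det g)^2$$
is a nonzero regular function on $G/T$. For $\lambda(t)=\mathrm{diag}(1,1,1,t,t,t)$, we have $\g_2=0$, $\dim\g_1=9$ and $w=-6$. As $-6+15=9$, Lemma~\ref{l61} applies with $k=3$. By (R1), it remains to show that $\varphi\,\omega_3$ is regular on the smooth locus of $X_3$.

By Lemma~\ref{l21}, the part of $X_3$ over $X_1^{\rm reg}$ is a vector bundle on which $\dv\omega_3=\dv\Delta$. Let $(x,a)$ vary in an open subset of $X_1^{\rm reg}$ where a fixed vector $v$ is cyclic for $x$, and write $a=\mathrm{diag}(\alpha_1,\dots,\alpha_6)$. We may take $\prod_{j\neq i}(x-\alpha_j)v$ as the $i$-th column of $g$. Then
$$\det g=\pm\Delta(a)\det(v,xv,\dots,x^5v).$$
Moreover $Q(g)$ is a polynomial in $x$ and $a$ which is alternating in $a$, so it is divisible by $\Delta(a)$. Hence $\Delta\varphi$ is regular on $X_1^{\rm reg}$, and $\varphi\,\omega_3$ is regular over $X_1^{\rm reg}$.

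The group $\mathrm{GL}_3$ acts on $X_3$ by linear combinations of the components, and it multiplies $\varphi\,\omega_3$ by a character. So this form is regular wherever the span of the three matrices contains a regular element.

By a theorem of Ngo and \v Sivic \cite{NS}, for $m\leq6$ the variety of commuting triples of nilpotent $m\times m$ matrices is irreducible of dimension $m^2+m-2$. So the commuting triples in $\fsl_6$ whose joint generalized eigenspaces have dimensions $m_1,\dots,m_r$ form an irreducible set of dimension
$$36-\sum m_i^2+\sum(m_i^2+m_i-2)+3(r-1)=39+r .$$
For $r=6$, the span of every such triple contains a regular element. For $r=5$, the span of a general one does. As $\dim X_3=45$, the form is regular outside a set of codimension at least $2$, and hence on the whole smooth locus.

(iii) The group $W$ has exactly one irreducible character of degree $4480$, namely $\phi_{4480,16}$, and it occurs in $S^{16}(\h^*)$ \cite[\S 13.2]{Ca}. By uniqueness, it is self-dual and unchanged by tensoring with the sign character. So there is a nonzero alternating polynomial $\varphi$ of degree $32$ on $\h^2$.

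The form $\omega_2$ is also alternating. Hence $\varphi\,\omega_2$ is invariant, and it descends to a form which is regular on the smooth locus of $X_2/W$. For the coroot of the highest root, $\dim\g_1=56\geq32+16$. The assertion follows from Lemma~\ref{l61} and (R1).
\end{proof}

For $j\leq k$, the variety $X_j$ is the quotient of $X_k$ by the group $\C^*$ which scales the last $k-j$ components. So by (R2), Proposition~\ref{p62},(i) and (ii) give the necessity in Theorem~\ref{t1},(i) and (ii). Theorem~\ref{t1},(iii) is Corollary~\ref{c23},(ii), and Theorem~\ref{t2} is Proposition~\ref{p62},(iii).

\end{document}
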